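\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\head}{\mathsf{h}}
\newcommand{\tail}{\mathsf{t}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gldim}{gl.dim}

\title{The global dimension of rings of differential operators on toric varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
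\thanks{MSC 2020: Primary 16S32, 16E10; Secondary 13A35, 14M25, 16E05.}

\begin{document}

\begin{abstract}
This paper computes the global dimension of the ring of differential operators on a normal affine toric variety of dimension $d$ in positive characteristic. Faber--Muller--Smith proved that this number is finite, and for smooth varieties it equals $d$ by a theorem of S.~P.~Smith. We show that it equals $d$ if the variety is simplicial and $d+1$ otherwise. We show also that the ring is coherent precisely in the simplicial case. The upper bounds come from a cellular bimodule resolution on a real torus, while a cellular flat resolution produces explicit modules of projective dimension $d+1$. As an application, the ring of differential operators on a singular generic determinantal variety is not coherent, and its global dimension exceeds the dimension of the variety.
\end{abstract}

\maketitle

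\section{Introduction}

The ring of differential operators on a smooth affine variety of dimension $d$ in positive characteristic was shown to have global dimension $d$ by S.~P.~Smith~\cite{Smith}. Finite global dimension does not force the variety to be smooth. Indeed, Faber--Muller--Smith~\cite{FMS} proved that the global dimension is finite for every normal affine toric variety over a perfect field of positive characteristic. Their argument gives the bound $d+1$, and leaves open the problem of whether Smith's formula extends to toric varieties. In this paper we solve the problem by computing the global dimension in every case.

We first recall where the two possible values come from. Let $\kk$ be a field of characteristic $p>0$, let $M$ be a lattice of rank $d$, and let $\sigma$ be a strongly convex rational polyhedral cone in the dual vector space. Set $S:=\sigma^\vee\cap M$ and $R:=\kk[S]$. Grothendieck's ring of $\kk$-linear differential operators on $R$ is the increasing union
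\begin{equation}
\label{eqn:union}
D(R)=\bigcup_{e\geq 0}D_e(R),\qquad D_e(R):=\End_{\kk[p^eS]}(R),
\end{equation}
because the ordinary powers and the Frobenius powers of the ideal of the diagonal in $R\otimes R$ are cofinal; see Yekutieli~\cite{Yekutieli} and Smith--Van den Bergh~\cite{SmithVdB}. For large $e$, the algebra $D_e(R)$ has finite global dimension by \v{S}penko--Van den Bergh~\cite{SpenkoVdB}, and this dimension is $d$ by \cite{FMS}. A theorem of Berstein~\cite{Berstein} says that a countable direct limit raises the global dimension by at most one. The problem is to decide whether this increase takes place.

Our main result shows that it does, unless $\sigma$ is simplicial.

\begin{theorem}
\label{thm:main}
The ring $D(R)$ has weak global dimension $d$. Its left and right global dimensions are both equal to
\[
\gldim D(R)=\begin{cases} d & \text{if $\sigma$ is simplicial;}\\ d+1 & \text{otherwise.}\end{cases}
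\]
\end{theorem}

\noindent Thus Smith's formula holds for all simplicial toric varieties, including those for which $p$ divides the order of the class group, and it fails for every other normal affine toric variety. For example, the ring of differential operators on the threefold $x_1x_2=x_3x_4$ has global dimension four.

In characteristic zero the ring $D(R)$ is noetherian by Musson~\cite{Musson}. In positive characteristic this fails even for the affine line, and the natural substitute is coherence, that is, the condition that finitely generated one-sided ideals are finitely presented. Coherence obeys the same dichotomy.

\begin{theorem}
\label{thm:coherent}
The following conditions are equivalent, and each may be read on the left or on the right:
\begin{enumerate}
\item[(i)] the cone $\sigma$ is simplicial;
\item[(ii)] $D(R)$ is flat over $D_e(R)$ for all sufficiently large $e$;
\item[(iii)] $D(R)$ is coherent.
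\end{enumerate}
\end{theorem}

We now describe the method. Cellular resolutions were introduced by Bayer--Sturmfels~\cite{BayerSturmfels}, and Craw--Quintero V\'elez~\cite{CQV} constructed a noncommutative version in which a bimodule resolution is read off from cells in a real torus, each having a head and a tail. We construct a resolution of this form for $D_e(R)$. The cells are cut out by the periodic hyperplane arrangement that Faber--Muller--Smith use to resolve simple modules; compare also the resolutions of Bayer--Popescu--Sturmfels~\cite{BPS}, Favero--Huang~\cite{FaveroHuang} and Hanlon--Hicks--Lazarev~\cite{HHL}. This recovers the known bound $d+1$ and expresses $\Ext^{d+1}$ as a derived inverse limit. When $\sigma$ is simplicial, a growth estimate shows that the derived limit vanishes.

As $e$ tends to infinity, only the hyperplanes through the origin remain. The cells of this central arrangement give a flat resolution of length $d$ for a cyclic $D(R)$-module $L_B$ that is determined by a set $B$ of rays of $\sigma$. A linear relation between the rays then produces a nonzero class in $\Tor_d(-,L_B)$ that comes from every member of a descending chain of modules with zero intersection. No module of projective dimension $d$ admits such a class.

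\medskip

The paper is organised as follows. Section~\ref{sec:operators} describes $D(R)$ and its opposite ring in terms of preorders on $M$. Section~\ref{sec:cellular} constructs the bimodule resolution and passes to the limit. Simplicial cones are treated in Section~\ref{sec:simplicial} and nonsimplicial cones in Section~\ref{sec:nonsimplicial}. These sections assume that $\sigma$ has dimension $d$. We remove that assumption in Section~\ref{sec:factors}, where we complete the proofs of Theorems~\ref{thm:main} and~\ref{thm:coherent} and give the application to determinantal rings.

\medskip
\noindent\textbf{Conventions.} The field $\kk$ has characteristic $p>0$ and need not be perfect. Unadorned tensor products are over $\kk$. Modules are left modules unless stated otherwise. We write $q=p^e$ throughout.

\section{Differential operators on toric rings}
\label{sec:operators}

This section gives a monomial basis for each algebra $D_e(R)$. A small change in the description gives the opposite algebra, which allows us to treat left and right modules at the same time.

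\subsection{Toric geometry}
Until Section~\ref{sec:factors} we assume that $\dim\sigma=d\geq1$. Write $\sigma(1)$ for the set of rays of $\sigma$ and $v_\rho$ for the primitive lattice point on $\rho\in\sigma(1)$. For $y\in M_\RR:=M\otimes_\ZZ\RR$, set $y_\rho:=\langle y,v_\rho\rangle$, so that
\[
S=\{u\in M\mid u_\rho\geq0\text{ for all }\rho\in\sigma(1)\}.
\]
Fix $\xi\in M$ with $\xi_\rho>0$ for all $\rho$. We write $x^u\in\kk[M]$ for the monomial defined by $u\in M$.

For $a,b\in M$ and $e\geq0$, define an operator on $\kk[M]$ by
\[
E^e_{b,a}(x^u):=\begin{cases}x^{u+b-a}&\text{if }u\in a+qM;\\ 0&\text{otherwise,}\end{cases}
\]
and abbreviate the idempotent $E^e_{a,a}$ to $E^e_a$. The operator $E^e_{b,a}$ depends only on the orbit of $(b,a)$ under simultaneous translation by $qM$, and these operators form a basis of $\End_{\kk[qM]}(\kk[M])$. We have $E^e_{c,b}E^e_{b,a}=E^e_{c,a}$, while $E^e_{c,b'}E^e_{b,a}=0$ if $b'\notin b+qM$. In addition,
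\begin{equation}
\label{eqn:refine}
E^e_{b,a}=\sum_{w\in qM/pqM}E^{e+1}_{b+w,a+w}.
\end{equation}

\begin{lemma}
\label{lem:basis}
The algebra $D_e(R)$ is spanned by those $E^e_{b,a}$ that satisfy $\lfloor a_\rho/q\rfloor\leq\lfloor b_\rho/q\rfloor$ for all $\rho\in\sigma(1)$.
\end{lemma}
\begin{proof}
Inverting the monomials of $\kk[qS]$ identifies $D_e(R)$ with the algebra of $\kk[qM]$-linear operators on $\kk[M]$ that preserve $R$. Two distinct basis operators never send a monomial to the same monomial, so a linear combination preserves $R$ if and only if each of its terms does.

The minimum of $u_\rho$ for $u\in S\cap(a+qM)$ is $a_\rho-q\lfloor a_\rho/q\rfloor$. Indeed, this value is attained on $a+qM$ because $v_\rho$ is primitive, and we may then move into $S$ by adding $q$ times a suitable lattice point from the relative interior of the facet of $\sigma^\vee$ dual to $\rho$. Hence $E^e_{b,a}$ preserves $R$ if and only if $b_\rho-q\lfloor a_\rho/q\rfloor\geq0$ for all $\rho$.
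\end{proof}

\subsection{The opposite algebra}
Fix $\kappa\in\{\frac12,-\frac12\}$. The \emph{label} of $u\in M$ at level $e$ is
\[
c_e(u):=\big(\lfloor (u_\rho+\kappa)/q\rfloor\big)_{\rho\in\sigma(1)}\in\ZZ^{\sigma(1)}.
\]
Write $a\leq_e b$ if $c_e(a)\leq c_e(b)$ in every coordinate. This preorder is invariant under $qM$. Since $c_{e+1}=\lfloor c_e/p\rfloor$, the relation $a\leq_e b$ implies $a\leq_{e+1}b$.

\begin{definition}
Let $D_e$ be the algebra spanned by the operators $E^e_{b,a}$ with $a\leq_e b$. We have $D_e\subseteq D_{e+1}$ by \eqref{eqn:refine}, and we set $D:=\bigcup_{e\geq0}D_e$.
\end{definition}

\begin{lemma}
\label{lem:opposite}
If $\kappa=\frac12$ then $D_e=D_e(R)$. If $\kappa=-\frac12$ then $D_e\cong D_e(R)^{\mathrm{op}}$, and these isomorphisms are compatible with the inclusions as $e$ varies.
\end{lemma}
\begin{proof}
The first statement is Lemma~\ref{lem:basis}. The map $E^e_{b,a}\mapsto E^e_{-a,-b}$ reverses products and respects \eqref{eqn:refine}. It exchanges the algebras defined by the two values of $\kappa$, because $\lfloor(-n-\frac12)/q\rfloor=-1-\lfloor(n+\frac12)/q\rfloor$ for all $n\in\ZZ$.
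\end{proof}

It therefore suffices to study the left global dimension and left coherence of $D$, provided that we allow both values of $\kappa$. We do so from now on.

Multiplication by $x^m$ for $m\in S$ is the operator $\sum_{a\in M/qM}E^e_{a+m,a}$, so $R\subseteq D_e$. Evaluation at $x^a$ identifies $D_eE^e_a$ with the span of the monomials $x^b$ satisfying $a\leq_e b$. This span is defined by a lower bound on each $b_\rho$, so it is a divisorial fractional ideal of $R$. Thus
\begin{equation}
\label{eqn:divisorial}
D_e=\bigoplus_{a\in M/qM}D_eE^e_a
\end{equation}
writes $D_e$, as a left $R$-module, as a sum of $q^d$ divisorial ideals. In particular $D_e$ is finite over its central subalgebra $\kk[qS]$, so it is noetherian.

\section{The cellular resolution}
\label{sec:cellular}

This section constructs a projective bimodule resolution of $D_e$ from cells in the torus $M_\RR/qM$. We then pass to the limit and obtain a formula for $\Ext^{d+1}_D$.

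\subsection{Cells of an arrangement}
A locally finite arrangement of hyperplanes partitions $M_\RR$ into relatively open polyhedra that we call \emph{cells}. The cells of dimension $d$ are the \emph{chambers}. Orient every cell, giving each chamber a fixed orientation of $M_\RR$, and write $\varepsilon(\eta,\eta')=\pm1$ for the incidence number when $\eta$ is a facet of $\eta'$.

Let $W$ be a locally closed union of finitely many cells. Let $C_j(W)$ be the vector space with basis the cells of codimension $j$ in $W$, and set $\partial[\eta]:=\sum\varepsilon(\eta,\eta')[\eta']$, where the sum is over the cells $\eta'\subseteq W$ that have $\eta$ as a facet. The homology of $C_\bullet(W)$ in degree $j$ is the compactly supported cohomology group $H^{d-j}_c(W,\kk)$.

\begin{lemma}
\label{lem:acyclic}
Let $U'\subseteq U$ be contractible open subsets of $M_\RR$, each a union of finitely many cells.
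\begin{enumerate}
\item[(i)] The complex $C_\bullet(U)$ resolves $\kk$, with augmentation sending every chamber to $1$.
\item[(ii)] The complex $C_\bullet(U\setminus U')$ is exact.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is Poincar\'e duality. It shows that the inclusion $C_\bullet(U')\subseteq C_\bullet(U)$ is a quasi-isomorphism, and the quotient is $C_\bullet(U\setminus U')$.
\end{proof}

\subsection{The bimodule resolution}
Let $\mathcal A_e$ be the arrangement of all hyperplanes $\{y_\rho=qn\}$ for $\rho\in\sigma(1)$ and $n\in\ZZ$. Its cells are bounded and are permuted freely by $qM$, and we orient them compatibly with this action. The \emph{label} of a chamber is the vector $(\lfloor y_\rho/q\rfloor)_\rho$ for any point $y$ in it. If $u\in M$ lies in a chamber, then the label of that chamber is $c_e(u)$.

The arrangement $\mathcal A_e$ is the dilation by $q$ of $\mathcal A_0$, which has finitely many chambers up to translation. We may therefore fix $e_0\geq0$ and $\gamma>0$ such that
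\begin{equation}
\label{eqn:manypoints}
\text{every chamber of $\mathcal A_e$ contains at least $\gamma q^d$ points of $M$ whenever $e\geq e_0$.}
\end{equation}

Let $e\geq e_0$, and choose one lattice point in each chamber, compatibly with the action of $qM$.

\begin{definition}
Let $\eta$ be a cell of $\mathcal A_e$ and let $y\in\eta$. The \emph{head} $\head(\eta)$ and the \emph{tail} $\tail(\eta)$ are the chosen lattice points in the chambers that contain $y+t\xi$ and $y-t\xi$ respectively for small $t>0$.
\end{definition}

The labels of the head and tail are
\begin{equation}
\label{eqn:labels}
c_e(\head(\eta))_\rho=\lfloor y_\rho/q\rfloor\quad\text{and}\quad c_e(\tail(\eta))_\rho=\lceil y_\rho/q\rceil-1.
\end{equation}
If $\eta$ is a face of $\eta'$, it follows that $\tail(\eta)\leq_e\tail(\eta')\leq_e\head(\eta')\leq_e\head(\eta)$. Let $\Delta_j$ be the set of $qM$-orbits of cells of codimension $j$, and consider the projective bimodules
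\[
P_j:=\bigoplus_{[\eta]\in\Delta_j}D_eE^e_{\head(\eta)}\otimes[\eta]\otimes E^e_{\tail(\eta)}D_e.
\]
Define $\partial\colon P_j\to P_{j-1}$ by
\[
\partial\big(E^e_{\head(\eta)}\otimes[\eta]\otimes E^e_{\tail(\eta)}\big)=\sum_{\eta'}\varepsilon(\eta,\eta')\,E^e_{\head(\eta),\head(\eta')}\otimes[\eta']\otimes E^e_{\tail(\eta'),\tail(\eta)},
\]
where the sum is over the cells $\eta'\subset M_\RR$ that have $\eta$ as a facet. Let $\mu\colon P_0\to D_e$ be multiplication.

\begin{proposition}
\label{prop:resolution}
For $e\geq e_0$, the sequence
\begin{equation}
\label{eqn:resolution}
0\longrightarrow P_d\longrightarrow\cdots\longrightarrow P_1\longrightarrow P_0\stackrel{\mu}{\longrightarrow}D_e\longrightarrow0
\end{equation}
is a projective bimodule resolution of $D_e$. In particular, $\gldim D_e\leq d$.
\end{proposition}
\begin{proof}
The elements $E^e_{b,\head(\eta)}\otimes[\eta]\otimes E^e_{\tail(\eta),a}$ form a basis of $\bigoplus_jP_j$, indexed by the $qM$-orbits of triples $(b,\eta,a)$ with $a\leq_e\tail(\eta)$ and $\head(\eta)\leq_e b$. The maps in \eqref{eqn:resolution} do not change $(b,a)$, so the sequence is a direct sum over the orbits of such pairs. By \eqref{eqn:labels}, the cells that occur for a fixed pair are those contained in the open convex set
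\[
U_{b,a}:=\big\{y\in M_\RR\mid c_e(a)_\rho<y_\rho/q<c_e(b)_\rho+1\text{ for all }\rho\in\sigma(1)\big\}.
\]
If $a\not\leq_e b$ then $U_{b,a}$ is empty and the summand is zero. If $a\leq_e b$ then $U_{b,a}$ contains $a+t\kappa\xi$ for small $t>0$. In this case the summand is the augmented complex $C_\bullet(U_{b,a})\to\kk E^e_{b,a}$, which is exact by Lemma~\ref{lem:acyclic}.

The sequence \eqref{eqn:resolution} splits as a complex of right modules. Its tensor product with any left module is therefore a projective resolution of that module.
\end{proof}

The bound on $\gldim D_e$ is due to Faber--Muller--Smith~\cite{FMS}. The proof above covers every field $\kk$, and we adapt it in Proposition~\ref{prop:flatresolution}.

\subsection{Passing to the limit}
By a theorem of Auslander~\cite{Auslander}, the global dimension of a ring is the supremum of the projective dimensions of its cyclic modules, and the same holds for weak global dimension and flat dimensions. Let $L=D/I$ be a cyclic module. For $e\geq e_0$, set
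\[
L_e:=D_e/(I\cap D_e)\quad\text{and}\quad G_e:=\Ext^d_{D_e}(L_e,D_e)\otimes_{D_e}D.
\]
The following is the standard telescope argument for Berstein's bound, with the top degree made explicit.

\begin{proposition}
\label{prop:limit}
The module $L$ has flat dimension at most $d$ and projective dimension at most $d+1$. The $G_e$ form an inverse system of right $D$-modules, and for every $D$-module $Y$ we have
\[
\Ext^{d+1}_D(L,Y)\cong{\varprojlim}^1\,(G_e\otimes_DY).
\]
\end{proposition}
\begin{proof}
Choose a resolution $F^e_\bullet$ of $L_e$ of length at most $d$ by finitely generated projective $D_e$-modules. Lift each inclusion $L_e\subseteq L_{e+1}$ to a $D_e$-linear chain map $F^e_\bullet\to F^{e+1}_\bullet$. The complexes $T^e_\bullet:=D\otimes_{D_e}F^e_\bullet$ then form a direct system, and
\[
\varinjlim_eT^e_\bullet=\varinjlim_{e\leq f}D_f\otimes_{D_e}F^e_\bullet=\varinjlim_eF^e_\bullet
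\]
because the pairs with $e=f$ are cofinal. This limit is a flat resolution of $L=\varinjlim L_e$ of length at most $d$. Consider the exact sequence
\[
0\longrightarrow\bigoplus_eT^e_\bullet\xrightarrow{\ 1-\mathrm{shift}\ }\bigoplus_eT^e_\bullet\longrightarrow\varinjlim_eT^e_\bullet\longrightarrow0.
\]
The cone of the first map is a projective resolution of $L$ of length at most $d+1$. It shows that $\Ext^{d+1}_D(L,Y)$ is ${\varprojlim}^1$ of the groups $H^d\Hom_D(T^e_\bullet,Y)$. The terms of $F^e_\bullet$ are finitely generated and projective, and $H^d$ is a cokernel, so we have natural isomorphisms $H^d\Hom_D(T^e_\bullet,D)\cong G_e$ and $H^d\Hom_D(T^e_\bullet,Y)\cong G_e\otimes_DY$.
\end{proof}

\section{Simplicial cones}
\label{sec:simplicial}

This section shows that $D$ has global dimension at most $d$ and is coherent when $\sigma$ is simplicial. The main point is that the modules $G_e$ have finite length.

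\subsection{The global dimension}
The first lemma holds for every cone.

\begin{lemma}
\label{lem:finitedim}
Let $e\geq e_0$. For every finitely generated $D_e$-module $Y$, the vector space $\Ext^d_{D_e}(Y,D_e)$ has finite dimension.
\end{lemma}
\begin{proof}
Set $Z:=\kk[qS]$. All modules in this proof are finitely generated over $Z$. Let $Y'$ be the largest finite-dimensional $Z$-submodule of $Y$. It is a $D_e$-submodule, and no maximal ideal of $Z$ is associated to $Y'':=Y/Y'$. By prime avoidance, each maximal ideal $\mathfrak n\subset Z$ contains a nonzerodivisor $z$ on $Y''$. Since $\Ext^{d+1}_{D_e}(Y''/zY'',D_e)=0$, multiplication by $z$ is surjective on $\Ext^d_{D_e}(Y'',D_e)$. Nakayama's lemma shows that this module vanishes at every $\mathfrak n$, so it is zero. Hence $\Ext^d_{D_e}(Y,D_e)$ embeds in $\Ext^d_{D_e}(Y',D_e)$, which is killed by an ideal of finite codimension in $Z$.
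\end{proof}

The next argument is modelled on the proof that holonomic modules have finite length. For versions of that proof in positive characteristic, see Bavula~\cite{Bavula} and \`Alvarez Montaner et al.~\cite{AHJNTW}.

\begin{lemma}
\label{lem:finitelength}
Suppose that $\sigma$ is simplicial. If $V$ is a finite-dimensional right $D_e$-module, then the right $D$-module $V\otimes_{D_e}D$ has finite length.
\end{lemma}
\begin{proof}
For $f\geq\max\{e,e_0\}$, let $V_f$ be the image of $V\otimes_{D_e}D_f$ in $V\otimes_{D_e}D$. The class group of $R$ is finite, so there is a number $\nu$ such that every divisorial ideal of $R$ is generated by $\nu$ elements. Since $V_f$ is a quotient of $V\otimes_RD_f$, the decomposition \eqref{eqn:divisorial} gives
\[
\dim V_f\leq\nu p^{fd}\dim V.
\]

We claim that every nonzero right $D_f$-module $Y$ has dimension at least $\gamma p^{fd}$. Choose $a\in M$ with $YE^f_a\neq0$. The chamber of $\mathcal A_f$ that contains $a+t\kappa\xi$ for small $t>0$ has label $c_f(a)$. For each lattice point $b$ in this chamber, both $E^f_{a,b}$ and $E^f_{b,a}$ lie in $D_f$, so $YE^f_b\cong YE^f_a$. Distinct points of one chamber are distinct modulo $p^fM$, so the idempotents $E^f_b$ are orthogonal. The claim follows from \eqref{eqn:manypoints}.

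A strict chain of $D$-submodules of $V\otimes_{D_e}D$ of length $\ell$ meets $V_f$ in a strict chain of $D_f$-submodules once $f$ is large. The two estimates give $\ell\leq\nu\dim V/\gamma$.
\end{proof}

\begin{theorem}
\label{thm:simplicial}
If $\sigma$ is simplicial then the left global dimension of $D$ is at most $d$.
\end{theorem}
\begin{proof}
Let $L$ be a cyclic $D$-module. Each $G_e$ has finite length by Lemmas~\ref{lem:finitedim} and~\ref{lem:finitelength}, so the image of $G_f\to G_e$ is independent of $f$ for large $f$. For any $D$-module $Y$, right exactness of the tensor product gives the same statement for the image of $G_f\otimes_DY\to G_e\otimes_DY$. The system $(G_e\otimes_DY)$ therefore satisfies the Mittag-Leffler condition, so its ${\varprojlim}^1$ vanishes \cite[\S3.5]{Weibel}. Proposition~\ref{prop:limit} gives $\Ext^{d+1}_D(L,Y)=0$.
\end{proof}

\subsection{Flatness}

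\begin{proposition}
\label{prop:flat}
If $\sigma$ is simplicial and $f\geq e\geq e_0$, then $D_f$ is projective as a right $D_e$-module. In particular, $D$ is flat as a right $D_e$-module.
\end{proposition}
\begin{proof}
It suffices to treat the summand $E^f_bD_f$ for $b\in M$. The vectors $v_\rho$ are linearly independent, so every vector in $\ZZ^{\sigma(1)}$ labels a chamber of $\mathcal A_e$. By \eqref{eqn:manypoints} there exists $b'\in M$ with
\[
c_e(b')_\rho=p^{f-e}\big(c_f(b)_\rho+1\big)-1\quad\text{for all }\rho\in\sigma(1).
\]
Then $a\leq_fb$ if and only if $a\leq_eb'$. Left multiplication by $E^f_{b,b'}$ sends $E^e_{b',a}$ to $E^f_{b,a}$, so it is an isomorphism of right $D_e$-modules from $E^e_{b'}D_e$ to $E^f_bD_f$.
\end{proof}

\section{Nonsimplicial cones}
\label{sec:nonsimplicial}

This section constructs flat resolutions of certain quotients of $\kk[M]$. These show that the weak global dimension of $D$ is $d$ for every cone. When $\sigma$ is not simplicial, they also produce a module of projective dimension $d+1$. We then show that $D$ is not coherent in this case.

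\subsection{Flat monomial modules}
For $u\in M$, set $J(u):=\{\rho\in\sigma(1)\mid u_\rho+\kappa>0\}$. For large $e$, the label $c_e(u)$ has entry $0$ on $J(u)$ and $-1$ elsewhere. Hence $J(a)\subseteq J(b)$ if and only if $a\leq_eb$ for some $e$, or equivalently for all large $e$. It follows that for each $A\subseteq\sigma(1)$, the space
\[
K_A:=\operatorname{span}\{x^u\mid A\subseteq J(u)\}
\]
is a $D$-submodule of $\kk[M]$, and that $K_{J(a)}=Dx^a$. We write $K_\rho$ for $K_{\{\rho\}}$.

\begin{lemma}
\label{lem:flatmodules}
For every $a\in M$, the $D$-module $K_{J(a)}$ is flat.
\end{lemma}
\begin{proof}
The projective modules $DE^e_a$ form a direct system under right multiplication by the idempotents $E^{e+1}_a$, and evaluation at $x^a$ maps the limit onto $K_{J(a)}$. If $\delta\in D_f$ kills $x^a$, then $\delta E^f_a=0$ because $\delta$ is $\kk[p^fM]$-linear. Thus $K_{J(a)}\cong\varinjlim DE^e_a$.
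\end{proof}

\subsection{The flat cellular resolution}
For $B\subseteq\sigma(1)$, consider the $D$-module
\[
L_B:=\kk[M]\Big/\sum_{\beta\in B}K_\beta.
\]
It is generated by $x^{-\xi}$, and it has a basis of monomials $x^u$ with $J(u)\cap B=\emptyset$.

Let $\mathcal A_\infty$ be the arrangement of hyperplanes $\{y_\rho=0\}$ for $\rho\in\sigma(1)$. For a cell $\tau$ of $\mathcal A_\infty$ and a point $y\in\tau$, set $H(\tau):=\{\rho\mid y_\rho\geq0\}$. Choose a lattice point $\head(\tau)$ in the chamber that contains $y+t\xi$ for small $t>0$. Then $\head(\tau)_\rho$ is positive for $\rho\in H(\tau)$ and negative otherwise, so $K_{H(\tau)}$ is flat by Lemma~\ref{lem:flatmodules}.

Let $\Delta_j(B)$ be the set of cells of codimension $j$ in the closed cone $\{y\mid y_\beta\leq0\text{ for all }\beta\in B\}$, and set
\[
Q_j:=\bigoplus_{\tau\in\Delta_j(B)}K_{H(\tau)}.
\]
If $\tau$ is a facet of $\tau'$ then $K_{H(\tau)}\subseteq K_{H(\tau')}$. These inclusions, multiplied by the signs $\varepsilon(\tau,\tau')$, define a map $Q_j\to Q_{j-1}$. The inclusions into $\kk[M]$ induce a map $Q_0\to L_B$. The only cell of codimension $d$ is the origin, so $Q_d=K_{\sigma(1)}$.

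\begin{proposition}
\label{prop:flatresolution}
The sequence $0\to Q_d\to\cdots\to Q_0\to L_B\to0$ is a flat resolution of the $D$-module $L_B$.
\end{proposition}
\begin{proof}
The maps are $D$-linear and preserve the $M$-grading. Fix $u\in M$ and consider the open sets
\[
U:=\{y\in M_\RR\mid y_\rho<0\text{ for all }\rho\notin J(u)\},\qquad U':=\{y\in U\mid y_\beta>0\text{ for some }\beta\in B\}.
\]
We have $x^u\in K_{H(\tau)}$ if and only if $\tau\subseteq U$, so the part of $Q_\bullet$ in degree $u$ is $C_\bullet(U\setminus U')$. For small $t>0$, the point $y^0:=u+t\kappa\xi$ satisfies $y^0_\rho>0$ for $\rho\in J(u)$ and $y^0_\rho<0$ otherwise. In particular the convex set $U$ is nonempty.

If $J(u)\cap B=\emptyset$ then $U'$ is empty, and $C_\bullet(U)$ resolves the subspace $\kk x^u$ of $L_B$ by Lemma~\ref{lem:acyclic}(i). Otherwise $L_B$ is zero in degree $u$. In this case $U'$ is the union over $\beta\in J(u)\cap B$ of the convex sets $\{y\in U\mid y_\beta>0\}$. Each of them contains $y^0$, so $U'$ is star-shaped and Lemma~\ref{lem:acyclic}(ii) applies.
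\end{proof}

\subsection{A module of projective dimension $d+1$}
We now construct cycles of top degree for this resolution.

\begin{definition}
A pair $(A,B)$ of subsets of $\sigma(1)$ is \emph{admissible} if the only $y\in M_\RR$ that satisfies $y_\alpha\geq0$ for all $\alpha\in A$ and $y_\beta\leq0$ for all $\beta\in B$ is $y=0$.
\end{definition}

For $A\subseteq\sigma(1)$, set $M_A:=\{w\in M\mid w_\alpha=0\text{ for all }\alpha\in A\}$. Let $\pi\colon K_A\to\kk[M]$ be the linear map that fixes $x^u$ for $u\in\xi+M_A$ and kills every other monomial. The space $\Hom_\kk(K_A,\kk[M])$ is a right $D$-module under composition, and we consider the submodules
\[
V_e:=\pi E^e_\xi D\quad\text{for }e\geq0.
\]
Since $E^{e+1}_\xi=E^e_\xi E^{e+1}_\xi$, they form a descending chain $V_0\supseteq V_1\supseteq\cdots$.

\begin{lemma}
\label{lem:cycle}
If $(A,B)$ is admissible, then there is a nonzero class in $\Tor^D_d(V_0,L_B)$ that lies in the image of $\Tor^D_d(V_e,L_B)$ for every $e\geq0$.
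\end{lemma}
\begin{proof}
By Proposition~\ref{prop:flatresolution}, the group $\Tor^D_d(V_e,L_B)$ is the kernel of $V_e\otimes_DQ_d\to V_e\otimes_DQ_{d-1}$. Set
\[
z_e:=\pi E^e_\xi\otimes x^\xi\in V_e\otimes_DQ_d.
\]
The inclusion $V_e\subseteq V_0$ sends $z_e$ to $z_0=\pi\otimes x^\xi$, because $E^e_\xi$ fixes $x^\xi$. Since $Q_d\subseteq K_A$, evaluation defines a linear map $V_0\otimes_DQ_d\to\kk[M]$. It sends $z_0$ to $x^\xi$, so $z_0\neq0$.

It remains to show that $z_e$ maps to zero in $V_e\otimes_DK_{H(\tau)}$ for every $\tau\in\Delta_{d-1}(B)$. A point $y\in\tau$ is nonzero and satisfies $y_\beta\leq0$ for all $\beta\in B$, so admissibility gives $\alpha\in A$ with $y_\alpha<0$. Thus $h:=\head(\tau)$ satisfies $h_\alpha<0$. For large $f\geq e$ the operator $E^f_{\xi,h}$ lies in $D$, and it sends $x^h\in K_{H(\tau)}$ to $x^\xi$. In $V_e\otimes_DK_{H(\tau)}$ we therefore have
\[
\pi E^e_\xi\otimes x^\xi=\pi E^e_\xi E^f_{\xi,h}\otimes x^h=\pi E^f_{\xi,h}\otimes x^h.
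\]
If $\pi E^f_{\xi,h}(x^u)\neq0$ then $u-h\in M_A$, so $u_\alpha=h_\alpha<0$. No monomial of $K_A$ satisfies this, and hence $\pi E^f_{\xi,h}=0$.
\end{proof}

The pair $(\sigma(1),\sigma(1))$ is admissible for every cone. Combining Lemma~\ref{lem:cycle} with Proposition~\ref{prop:limit} gives the following.

\begin{corollary}
\label{cor:weak}
The weak global dimension of $D$ is $d$.
\end{corollary}

\begin{proposition}
\label{prop:pd}
If $(A,B)$ is admissible and $M_A\neq0$, then $L_B$ has projective dimension $d+1$.
\end{proposition}
\begin{proof}
We first show that $\bigcap_eV_e=0$. The image of any map in $V_e$ lies in the span of the monomials $x^u$ with $u\in\xi+p^eM$. Hence the image of any $\phi\in\bigcap_eV_e$ lies in $\kk x^\xi$. Write $\phi=\pi\delta$ with $\delta\in D_f$, and choose a nonzero $w\in p^fM_A$. Multiplication by $x^w$ preserves $K_A$ and commutes with both $\pi$ and $\delta$, so it preserves the image of $\phi$. This forces $\phi=0$.

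Suppose that $L_B$ has a projective resolution $F_\bullet$ of length at most $d$. Then $\Tor^D_d(V_e,L_B)$ is a subspace of $V_e\otimes_DF_d$, which in turn is a subspace of $V_0\otimes_DF_d$. Since $F_d$ is a summand of a free module, we have
\[
\bigcap_e\,(V_e\otimes_DF_d)=\Big(\bigcap_eV_e\Big)\otimes_DF_d=0.
\]
This contradicts Lemma~\ref{lem:cycle}. The projective dimension of $L_B$ is therefore at least $d+1$, and it is at most $d+1$ by Proposition~\ref{prop:limit}.
\end{proof}

Suppose for the rest of this section that $\sigma$ is not simplicial. Choose a minimal set $C\subseteq\sigma(1)$ for which the vectors $v_\rho$ with $\rho\in C$ are linearly dependent, and write the relation as
\begin{equation}
\label{eqn:circuit}
\sum_{\alpha\in C_+}n_\alpha v_\alpha=\sum_{\beta\in C_-}n_\beta v_\beta,
\end{equation}
where $C=C_+\sqcup C_-$ and all coefficients are positive. Pairing with $\xi$ shows that $C_+$ and $C_-$ are nonempty. In fact each has at least two elements, because no ray of $\sigma$ lies in the cone spanned by the others.

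\begin{theorem}
\label{thm:nonsimplicial}
If $\sigma$ is not simplicial then the left global dimension of $D$ is $d+1$.
\end{theorem}
\begin{proof}
The vectors indexed by $C$ span a subspace of dimension $|C|-1$. Choose a set $C'$ of $d+1-|C|$ rays whose generators span a complement, and set
\[
A:=C_+\cup C'\quad\text{and}\quad B:=C_-\cup C'.
\]
Suppose that $y_\alpha\geq0$ for $\alpha\in A$ and $y_\beta\leq0$ for $\beta\in B$. Then $y_\rho=0$ for $\rho\in C'$, and pairing $y$ with \eqref{eqn:circuit} gives $y_\rho=0$ for $\rho\in C$. Thus $y=0$, so $(A,B)$ is admissible. Since $|A|=d+1-|C_-|\leq d-1$, we have $M_A\neq0$. The result follows from Propositions~\ref{prop:pd} and~\ref{prop:limit}.
\end{proof}

\begin{example}
\label{exa:conifold}
The cone of the threefold $x_1x_2=x_3x_4$ has four rays, with relation $v_1+v_2=v_3+v_4$. Take $\kappa=\frac12$, $A=\{1,2\}$ and $B=\{3,4\}$. A lattice point with $u_3,u_4\geq0$ has $u_1\geq0$ or $u_2\geq0$. Hence $K_3\cap K_4$ is the sum of $K_{\{1,3,4\}}$ and $K_{\{2,3,4\}}$, which are the coordinate rings of the two charts of a small resolution. This gives a smaller flat resolution than that of Proposition~\ref{prop:flatresolution}, namely
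\[
0\longrightarrow R\longrightarrow K_{\{1,3,4\}}\oplus K_{\{2,3,4\}}\longrightarrow K_3\oplus K_4\longrightarrow\kk[M]\longrightarrow L_B\longrightarrow0.
\]
The lattice $M_A$ has rank one, so $L_B$ has flat dimension three and projective dimension four.
\end{example}

\subsection{Failure of coherence}
In a left coherent ring, a finite intersection of finitely generated left ideals is finitely generated \cite{Chase}. The relation \eqref{eqn:circuit} provides an intersection for which this fails.

\begin{proposition}
\label{prop:notcoherent}
If $\sigma$ is not simplicial then $D$ is not left coherent.
\end{proposition}
\begin{proof}
Set $a:=-\xi$, so $J(a)=\emptyset$. Let $\alpha\in C_+$. Since $v_\alpha$ is not in the cone spanned by the other rays, some $u\in M$ satisfies $u_\alpha>0$ and $u_\rho\leq0$ for $\rho\neq\alpha$. Subtracting $\xi$ from a large multiple of $u$ gives $b^\alpha\in M$ with $b^\alpha_\alpha>0$ and $b^\alpha_\rho<0$ for $\rho\neq\alpha$. Choose $e$ such that $a\leq_eb^\alpha$ for all $\alpha\in C_+$, and set
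\[
I:=\bigcap_{\alpha\in C_+}DE^e_{b^\alpha,a}\qquad\text{and}\qquad K:=\sum_{\beta\in C_-}K_\beta.
\]
Then $Ix^a\subseteq K_{C_+}$, and $K_{C_+}\subseteq K$ by \eqref{eqn:circuit}.

Suppose that $I$ is generated by finitely many elements $\delta_i$, and choose $f\geq e$ such that all of them lie in $D_f$. Since $C$ is minimal and $|C_+|\geq2$, no $v_\alpha$ with $\alpha\in C_+$ lies in the span of the $v_\beta$ with $\beta\in C_-$. We may therefore choose $w\in p^fM$ with $w_\beta=0$ for all $\beta\in C_-$ and $w_\alpha\neq0$ for all $\alpha\in C_+$. Multiplication by $x^w$ preserves $K$ and commutes with each $\delta_i$, so $\delta_ix^{a+w}\in K$. Since $K$ is a $D$-module, this gives
\begin{equation}
\label{eqn:inK}
Ix^{a+w}\subseteq K.
\end{equation}

On the other hand, after replacing $w$ by a large multiple we have $J(b^\alpha+w)=J(a+w)$ for all $\alpha\in C_+$. Indeed, if $w_\rho\neq0$ then both $(b^\alpha+w)_\rho$ and $(a+w)_\rho$ have the sign of $w_\rho$, while if $w_\rho=0$ then $\rho\neq\alpha$ and both are negative. For large $g\geq f$, each operator $E^g_{a+w,b^\alpha+w}$ therefore lies in $D$, and
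\[
E^g_{a+w}=E^g_{a+w,b^\alpha+w}E^e_{b^\alpha,a}\quad\text{for all }\alpha\in C_+.
\]
Thus $E^g_{a+w}\in I$, and \eqref{eqn:inK} gives $x^{a+w}\in K$. This is a contradiction, because $(a+w)_\beta<0$ for all $\beta\in C_-$. Hence $I$ is not finitely generated.
\end{proof}

\section{Torus factors and determinantal rings}
\label{sec:factors}

We conclude by allowing $\sigma$ to have any dimension and proving the results from the introduction. Localisation then gives consequences for varieties that are not toric.

\subsection{Proofs of the main results}
Write $R=R'\otimes R''$, where $R'$ is defined by a cone of full dimension $d-c$ and $R''=\kk[\ZZ^c]$. Let $D'_e$ and $D'$ be the algebras from Section~\ref{sec:operators} for $R'$, with either value of $\kappa$; they equal $\kk$ if $c=d$. Set $D''_e:=D_e(R'')$ and $D'':=D(R'')$. The algebra $D''_e$ is spanned by all operators $E^e_{b,a}$ with $a,b\in\ZZ^c$, and it is the algebra of $q^c\times q^c$ matrices over $\kk[q\ZZ^c]$. The map from Lemma~\ref{lem:opposite} identifies it with its opposite. Thus the union $D=D'\otimes D''$ of the algebras $D_e:=D'_e\otimes D''_e$ is $D(R)$ or $D(R)^{\mathrm{op}}$, according to the value of $\kappa$.

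\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $c=0$, combine Corollary~\ref{cor:weak} with Theorems~\ref{thm:simplicial} and~\ref{thm:nonsimplicial}.

In general, $D_e$ is the algebra of $q^c\times q^c$ matrices over a Laurent polynomial ring in $c$ variables over $D'_e$. For $e\geq e_0$, it therefore has global dimension at most $d$, and its nonzero modules have dimension at least $\gamma q^d$. As a left $R$-module it is a sum of $q^d$ divisorial ideals, and it is finite over its central subalgebra $\kk[qS]$. These are the only properties of $D_e$ needed for Proposition~\ref{prop:limit} and Theorem~\ref{thm:simplicial}, so all the upper bounds hold.

For the lower bounds, let $\mathfrak m\subset R''$ be the ideal of the identity of the torus, and set $L'':=D''/D''\mathfrak m$ and $V'':=\Hom_\kk(R'',\kk)$. Each $D''_e$ is free as a right $R''$-module, so $D''$ is flat over $R''$ and the Koszul complex of $\mathfrak m$ gives a free resolution of $L''$ of length $c$. It identifies $\Tor^{D''}_c(V'',L'')$ with the subspace of $V''$ killed by $\mathfrak m$, which is nonzero. The K\"unneth formula gives
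\[
\Tor^D_d(V_e\otimes V'',L_B\otimes L'')\cong\Tor^{D'}_{d-c}(V_e,L_B)\otimes\Tor^{D''}_c(V'',L''),
\]
where we take $V_e=L_B=\kk$ if $c=d$. Hence Lemma~\ref{lem:cycle} holds for the modules $V_e\otimes V''$ and $L_B\otimes L''$, and $D$ has weak global dimension $d$. If $\sigma$ is not simplicial, choose $(A,B)$ as in Theorem~\ref{thm:nonsimplicial}. Then $\bigcap_e(V_e\otimes V'')=0$, and the proof of Proposition~\ref{prop:pd} shows that $L_B\otimes L''$ has projective dimension $d+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coherent}]
Suppose that $\sigma$ is simplicial. For $f\geq e\geq e_0$, the right $D'_e$-module $D'_f$ is projective by Proposition~\ref{prop:flat}. The same proof with $b'=b$ shows that $D''_f$ is projective over $D''_e$. Hence $D$ is flat as a right $D_e$-module.

Suppose next that $D$ is flat as a right $D_e$-module for all large $e$. A finitely generated left ideal of $D$ has the form $DI$ for a left ideal $I\subseteq D_e$ with $e$ large. Flatness gives $DI\cong D\otimes_{D_e}I$, and this is finitely presented because $D_e$ is noetherian. Thus $D$ is left coherent.

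Finally, suppose that $\sigma$ is not simplicial, and let $I\subset D'$ be the left ideal from Proposition~\ref{prop:notcoherent}. Then $I\otimes D''$ is a finite intersection of principal left ideals of $D$. Any finite subset of it lies in $I_0\otimes D''$ for a finitely generated left ideal $I_0\subsetneq I$, so it is not finitely generated. Thus $D$ is not left coherent. Both values of $\kappa$ are allowed, so the three implications hold on either side.
\end{proof}

\subsection{Determinantal rings}
Let $R_t(m,n)$ be the quotient of the polynomial ring on the entries of a generic $m\times n$ matrix by the ideal of $t\times t$ minors.

\begin{corollary}
\label{cor:determinantal}
For $2\leq t\leq\min\{m,n\}$, the ring $D(R_t(m,n))$ is neither left nor right coherent, and its left and right global dimensions are at least $\dim R_t(m,n)+1$.
\end{corollary}
\begin{proof}
Inverting one entry of the matrix turns $R_t(m,n)$ into a polynomial ring over $R_{t-1}(m-1,n-1)$ with one variable inverted \cite[\S2]{BrunsVetter}. After $t-2$ such steps we obtain the tensor product of $R_2(m-t+2,n-t+2)$ with a polynomial ring and a Laurent polynomial ring. The first factor is the coordinate ring of the cone over a Segre variety, which is toric with class group $\ZZ$. Thus there is a nonzero element $g$ for which $R_t(m,n)[g^{-1}]$ is the coordinate ring of a nonsimplicial normal toric variety of the same dimension.

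The ring of differential operators on $R_t(m,n)[g^{-1}]$ is the left and right Ore localisation of $D(R_t(m,n))$ at the powers of $g$. Ore localisation preserves coherence and does not increase global dimension, so the result follows from Theorems~\ref{thm:main} and~\ref{thm:coherent}.
\end{proof}

\begin{remark}
For $t=2$ the bound in Corollary~\ref{cor:determinantal} is an equality. For $t>2$ our argument gives no upper bound.
\end{remark}

\end{document}
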